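\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\B{\mathcal{B}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\title{The free Yetter-Drinfeld resolution of the counit of $\mathcal B(E)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bichon's theorem that the counit of $\B(E)$, the Hopf algebra of a non-degenerate bilinear form in $n\geq 2$ variables, has an explicit resolution of length $3$ by free Yetter-Drinfeld modules. Earlier proofs rely on Gr\"obner bases or on a tensor equivalence with the comodules over quantum $\SL(2)$. The present one uses only linear algebra and induction on degrees, and is the same for every $E$ and every field.
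\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $n\geq 2$ and let $E\in\GL_n(k)$. Dubois-Violette and Launer \cite{dvl} attached to $E$ the Hopf algebra $\B(E)$ generated by the entries of an $n\times n$ matrix $u$, subject to
$$u^tEu=E,\qquad uE^{-1}u^t=E^{-1}.$$
This family contains $\mathcal O(\SL_q(2))$ and, for $E=I_n$, the algebra $A_o(n)$ of the free orthogonal quantum group \cite{wa}. Its homological properties are governed by an exact sequence
$$0\to \B(E)\overset{\phi_1}\longrightarrow M_n(\B(E))\overset{\phi_2}\longrightarrow M_n(\B(E))\overset{\phi_3}\longrightarrow \B(E)\overset{\varepsilon}\longrightarrow k\to 0. \qquad (\star)$$
The difficult point is the equality $\Ker(\phi_2)=\im(\phi_1)$, which has been obtained in two ways.
\begin{enumerate}
\item Collins, H\"artel and Thom \cite{cht} found the sequence for $E=I_n$. For this equality they refer to the Gr\"obner basis computations in H\"artel's thesis \cite{ha}.
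\item Bichon \cite[Theorem 5.1]{bi} defined $(\star)$ for all $E$, as a sequence of free Yetter-Drinfeld modules. He checks exactness for $\mathcal O(\SL_q(2))$, using that this algebra and three of its quotients are domains. He then proves that such resolutions can be transported along tensor equivalences of comodule categories \cite[Theorem 4.1]{bi}, and identifies the transported complex by a computation in a cogroupoid. The required equivalence \cite{bi1} comes from Schauenburg's bi-Galois theory \cite{sc}, once the diamond lemma has shown that a certain algebra is non-zero.
\end{enumerate}
The later work known to us, such as \cite{ww} on Artin-Schelter regularity and \cite{krvv} on the Temperley-Lieb-Jones tube algebra, starts from Bichon's resolution.

The purpose of this note is to prove \cite[Theorem 5.1]{bi} directly, Yetter-Drinfeld structure included. We need neither the transport theorem nor any other result quoted above, and $\mathcal O(\SL_q(2))$ plays no special role. The argument runs as follows.
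\begin{enumerate}
\item We have $\phi_2=\id+\sigma$, where $\sigma$ is invertible and both $\sigma$ and $\sigma^{-1}$ are linear in the $u_{ij}$. If $\phi_2(X)=0$, then $\sigma X=\sigma^{-1}X=-X$, so neither operator raises the degree of $X$. Hence both kill its leading term.
\item Modulo terms of lower degree, the generators factor as $u_{ij}=x_i\otimes y_j$. The kernel of $\sigma$ is then a condition on the first tensor factor, and that of $\sigma^{-1}$ a condition on the second. The intersection of the two kernels consists of the leading terms of $\im(\phi_1)$.
\item The factorization in (2) is a statement of Poincar\'e-Birkhoff-Witt type. It follows, by a short induction, from the same description of the two kernels.
\end{enumerate}

Several ingredients are classical, and we reprove them in the form we need. Lemma \ref{fox} is the basic fact of Fox calculus \cite{fox}, and our treatment of $\Ker(\phi_3)$ is the one given in \cite{cht} for $E=I_n$. The sequence in Lemma \ref{plane} is the Koszul resolution of a regular algebra of dimension two \cite{zh}, and \eqref{segre} is the usual presentation of a Segre product \cite{pp}. Proving a Poincar\'e-Birkhoff-Witt property by showing that a homogenizing variable is not a zero divisor is a standard method \cite{cs,pp}. Colinearity is checked, as in \cite{bi}, by splitting the differentials into simpler maps. What we believe to be new is the joint use of $\sigma$ and $\sigma^{-1}$ in steps (1)--(3).

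Section 2 fixes notation and introduces $\sigma$. Section 3 carries out steps (2) and (3). The theorem is stated and proved in Section 4, and Section 5 contains some final comments.

\section{Preliminaries}

\subsection{Notations and conventions}
The field $k$, the integer $n\geq 2$ and the matrix $E$ are fixed, and $E^{-t}=(E^t)^{-1}$. Modules and comodules are right ones. The component of degree $d$ of a graded algebra $B$ is denoted by $B_d$, and is zero for $d<0$. For matrices $X,Y$ over any algebra we put
$$\langle Y,X\rangle=\sum_{i,j}Y_{ij}X_{ij}=\tr(Y^tX)=\tr(YX^t).$$

\subsection{Linear relations between generators}

\begin{lemma}\label{fox}
Let $B$ be the algebra with generators $g_i$ and defining relations $r_s=\sum_i g_ir_{is}$. If $\sum_i g_ib_i=0$ in $B$, then there are $c_s\in B$ such that $b_i=\sum_s r_{is}c_s$ for all $i$.
\end{lemma}

\begin{proof}
Write $B=T/J$, with $T$ the free algebra on the $g_i$, and lift the $b_i$ to $T$. Since $J=\sum_s r_sT+\sum_i g_iJ$, we have $\sum_i g_ib_i=\sum_i g_i(\sum_s r_{is}c_s+h_i)$ with $c_s\in T$ and $h_i\in J$. In $T$ we may compare the coefficients of each $g_i$.
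\end{proof}

\subsection{Two operators on matrices}
Let $B$ be any algebra with a given matrix $u\in M_n(B)$. Define right $B$-linear endomorphisms $\sigma,\tau$ of $M_n(B)$, and two matrices $P,Q$, by
$$\sigma X=(E^{-1}u^tXE)^t,\qquad \tau X=EuX^tE^{-1},\qquad P=E^tE^{-1},\qquad Q=EuE^{-t}.$$
Substitution gives the following identities, which require no relation on $u$:
\begin{gather}
\sigma P=\tau P=Q,\qquad \tr(\sigma X)=\tr(\tau X)=\langle u,X\rangle, \label{id1}\\
\tau\sigma X=E(uE^{-1}u^t)X,\qquad \sigma\tau X=\big(E^{-1}(u^tEu)X^t\big)^t, \label{id2}\\
\langle u,\sigma X\rangle=\tr\big((uE^{-1}u^t)XE\big),\qquad \langle u,\tau X\rangle=\tr\big((u^tEu)X^tE^{-1}\big). \label{id3}
\end{gather}
We will consider the relations
\begin{equation}\label{rel}
u^tEu=zE,\qquad uE^{-1}u^t=zE^{-1},
\end{equation}
where $z$ is $0$, $1$ or an additional generator. By \eqref{id2} they imply $\sigma\tau X=\tau\sigma X=zX$. By \eqref{id3} they are equivalent to
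\begin{equation}\label{relbis}
\langle u,\sigma C\rangle-z\tr(C)=0,\qquad \langle u,\tau C\rangle-z\tr(C)=0,\qquad \text{for all } C\in M_n(k).
\end{equation}

\subsection{The Hopf algebra $\B(E)$ and its free Yetter-Drinfeld modules}
From now on $A=\B(E)$ is the algebra defined by \eqref{rel} with $z=1$. Thus $\tau=\sigma^{-1}$ on $M_n(A)$. The Hopf structure is $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$, $\varepsilon(u)=I_n$, $S(u)=E^{-1}u^tE$. The fundamental comodule $V$ has a basis $e_1,\dots,e_n$, and the coactions on $V$ and $V^*$ are
$$\rho(e_j)=\sum_l e_l\otimes u_{lj},\qquad \rho(e_i^*)=\sum_l e_l^*\otimes S(u_{il}).$$

A Yetter-Drinfeld module is an $A$-module and $A$-comodule in which
\begin{equation}\label{yd}
\rho(w\cdot a)=w_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})w_{(1)}a_{(3)}.
\end{equation}
An example is $k$, with action $\varepsilon$ and trivial coaction. For a comodule $W$, the free Yetter-Drinfeld module $W\boxtimes A$ of \cite{bi} is the free module $W\otimes A$ with
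$$\rho(w\otimes a)=w_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})w_{(1)}a_{(3)}.$$
This is a coaction satisfying \eqref{yd}, because $S$ reverses coproducts and products. By \eqref{yd}, an $A$-linear map from $W\boxtimes A$ to a Yetter-Drinfeld module is colinear as soon as it is colinear on $W\otimes 1$.

\section{The graded algebra associated to $\B(E)$}

Let $R$ be the graded algebra defined by \eqref{rel} with $z=0$. We first compute the kernels of $\sigma$ and $\tau$ on $M_n(R)$, and then deduce that $R$ is the graded algebra associated to $A$.

\subsection{The kernels of $\sigma$ and $\tau$}
For $G\in\GL_n(k)$, let $\Lambda(G)$ be the graded algebra generated by the entries of a column $x=(x_1,\dots,x_n)^t$, with the single relation $x^tGx=0$. The next lemma is the only place where we use $n\geq 2$.

\begin{lemma}\label{plane}
Let $\Lambda=\Lambda(G)$. For every $d\geq 0$, the sequence
$$0\to\Lambda_{d-1}\overset{\alpha}\longrightarrow\Lambda_d^n\overset{\mu}\longrightarrow\Lambda_{d+1}\to 0,\qquad \alpha(b)=Gxb,\quad \mu(a)=x^ta,$$
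is exact.
\end{lemma}

\begin{proof}
The map $\mu$ is onto, and $\Ker(\mu)=\im(\alpha)$ by Lemma \ref{fox}. To see that $\alpha$ is injective, we show by induction on $d$ that left multiplication by $x^tc$ is injective on $\Lambda_d$ for every non-zero $c\in k^n$. There is nothing to prove for $d=-1$. If $a\in\Lambda_d$ and $x^tca=0$, then $ca=Gxb$ with $b\in\Lambda_{d-1}$. As $n\geq 2$, there is a non-zero row $\lambda$ with $\lambda c=0$. Then $(\lambda Gx)b=0$ and $\lambda G\neq 0$, so $b=0$ by induction, and $a=0$.
\end{proof}

\begin{proposition}\label{kernels}
In $M_n(R)$ we have
$$\Ker(\sigma)=\im(\tau),\qquad \Ker(\tau)=\im(\sigma),\qquad \Ker(\sigma)\cap\Ker(\tau)=\{Qr \mid r\in R\},$$
and the map $r\mapsto Qr$ is injective.
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda(E)$, with generators $x_i$ and maps $\alpha,\mu$, and let $\Lambda'=\Lambda(E^{-1})$, with generators $y_j$ and maps $\alpha',\mu'$. The substitution $u_{ij}=x_i\otimes y_j$ identifies words of length $d$ in the $u_{ij}$ with pairs of words of length $d$, one in the $x_i$ and one in the $y_j$. It turns the entries of $u^tEu$ into the $(x^tEx)\otimes y_iy_j$, and those of $uE^{-1}u^t$ into the $x_ix_j\otimes(y^tE^{-1}y)$. Therefore
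\begin{equation}\label{segre}
R_d=\Lambda_d\otimes\Lambda'_d,\qquad M_n(R_d)=\Lambda_d^n\otimes(\Lambda'_d)^n,
\end{equation}
where a tensor $a\otimes b$ of two columns stands for the matrix $(a_i\otimes b_j)$. In these terms
$$\sigma(a\otimes b)_{ij}=\mu(a)\otimes (E^{-1}y)_j(E^tb)_i,\qquad \tau(a\otimes b)_{ij}=(Ex)_i(E^{-t}a)_j\otimes\mu'(b).$$
So $\sigma$ is the composition of the surjection $\mu\otimes\id$, of the isomorphism
$$\Lambda_{d+1}\otimes(\Lambda'_d)^n\longrightarrow\Lambda_{d+1}^n\otimes\Lambda'_d,\qquad c\otimes b\longmapsto\big(c\otimes(E^tb)_i\big)_i,$$
and of the injection $\id\otimes\alpha'$. In the same way $\tau$ is the composition of $\id\otimes\mu'$, of an isomorphism and of $\alpha\otimes\id$. Hence, inside $M_n(R_d)$, Lemma \ref{plane} gives
$$\Ker(\sigma)=\im(\alpha)\otimes(\Lambda'_d)^n=\im(\tau),\qquad \Ker(\tau)=\Lambda_d^n\otimes\im(\alpha')=\im(\sigma).$$
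The intersection of these subspaces is $\im(\alpha)\otimes\im(\alpha')$. This is the image of the injective map $\alpha\otimes\alpha'$, which is $r\mapsto Qr$ because $Q_{ij}=(Ex)_i\otimes(E^{-1}y)_j$.
\end{proof}

\subsection{The degree filtration}
Let $F_d\subset A$ be spanned by the products of at most $d$ of the generators $u_{ij}$, with $F_{-1}=0$.

\begin{proposition}\label{pbw}
The algebra $\bigoplus_d F_d/F_{d-1}$ is isomorphic to $R$, the class of $u_{ij}$ corresponding to $u_{ij}$.
\end{proposition}

\begin{proof}
Let $H$ be the graded algebra with generators $u_{ij}$ of degree $1$ and $z$ of degree $2$, and relations \eqref{rel}. Computing $uE^{-1}u^tEu$ in two ways shows that $z$ is central. We have $H/zH=R$ and $H/(z-1)H=A$.

We claim that multiplication by $z$ is injective on $H_d$. Assume this for $H_{d-1}$, and let $b\in H_d$ satisfy $zb=0$. Apply Lemma \ref{fox} to the presentation \eqref{relbis} and to the equality $\langle u,0\rangle+zb=0$. Taking homogeneous components, we get $Y,Z\in M_n(H_d)$ with
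$$\sigma Y=\tau Z,\qquad b=\tr(Z)-\tr(Y).$$
Modulo $z$, the matrix $\sigma Y=\tau Z$ lies in $\im(\sigma)\cap\im(\tau)$. By Proposition \ref{kernels} it is congruent to $Qa=\sigma(Pa)=\tau(Pa)$ for some $a\in H_d$. Thus $\sigma(Y-Pa)$ and $\tau(Z-Pa)$ vanish modulo $z$. The multiples of $z$ belong to the images of both operators, since $\sigma\tau=\tau\sigma=z$. So Proposition \ref{kernels} yields equalities in $M_n(H)$
$$Y=Pa+\tau W,\qquad Z=Pa+\sigma W',\qquad \text{with } W,W'\in M_n(H_{d-1}).$$
Now $\sigma Y=\tau Z$ reads $zW=zW'$, so $W=W'$ by induction. Then $b=\tr(\sigma W)-\tr(\tau W)=0$ by \eqref{id1}, which proves the claim.

If $h\neq 0$ has lowest degree $p$ and highest degree $q$, the claim shows that $(z-1)h$ has non-zero components in degrees $p$ and $q+2$. The quotient map $H\to A$ is therefore injective on $H_d\oplus H_{d-1}$. It sends this space onto $F_d$, and its subspace $zH_{d-2}\oplus H_{d-1}$ onto $F_{d-1}$. Hence it induces isomorphisms $R_d=H_d/zH_{d-2}\simeq F_d/F_{d-1}$, and these respect products.
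\end{proof}

\section{The resolution of the counit of $\B(E)$}

\subsection{The resolution}

\begin{theorem}[{\cite[Theorem 5.1]{bi}}]\label{main}
For any $n\geq 2$ and any $E\in\GL_n(k)$, the sequence
$$0\to k\boxtimes A\overset{\phi_1}\longrightarrow (V^*\otimes V)\boxtimes A\overset{\phi_2}\longrightarrow (V^*\otimes V)\boxtimes A\overset{\phi_3}\longrightarrow k\boxtimes A\overset{\varepsilon}\longrightarrow k\to 0$$
is an exact sequence of Yetter-Drinfeld modules over $A=\B(E)$.
\end{theorem}

The differentials are those of \cite{bi}.

\begin{definition}
For $a\in A=k\boxtimes A$, put
\begin{align*}
\phi_1(a)&=\sum_{i,j}e_i^*\otimes e_j\otimes(E^tE^{-1}-EuE^{-t})_{ij}\,a,\\
\phi_2(e_i^*\otimes e_j\otimes a)&=e_i^*\otimes e_j\otimes a+\sum_{l,m}e_l^*\otimes e_m\otimes(uE^{-t})_{im}E_{jl}\,a,\\
\phi_3(e_i^*\otimes e_j\otimes a)&=(u_{ij}-\delta_{ij})a.
\end{align*}
\end{definition}

We identify $\sum_{i,j}e_i^*\otimes e_j\otimes X_{ij}$ with the matrix $X\in M_n(A)$. By \eqref{id1} the three maps become
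\begin{equation}\label{maps}
\begin{gathered}
\phi_1(a)=(P-Q)a=(\id-\sigma)(Pa),\qquad \phi_2=\id+\sigma,\\
\phi_3(X)=\langle u-I_n,X\rangle=\tr(\sigma X-X).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{colinear}
The maps $\phi_1,\phi_2,\phi_3,\varepsilon$ are $A$-linear and $A$-colinear.
\end{lemma}

\begin{proof}
They are $A$-linear, and $\varepsilon$ is colinear on $k\otimes 1$. By \eqref{maps} it suffices to check that $\tr$, $a\mapsto Pa$ and $\sigma$ are colinear on the generators. For $\tr$ this is the identity $S(u)u=I_n$.

Put $D=E^{-1}$ and $f_j=\sum_lE_{jl}e_l^*$. From $ES(u)=u^tE$ we get $\rho(f_j)=\sum_qf_q\otimes u_{qj}$. So $P=\sum_{j,l}D_{jl}f_j\otimes e_l\otimes 1$ is coinvariant, because $uDu^t=D$. Finally $\sigma(e_i^*\otimes e_j\otimes 1)=\sum_{l,m}f_j\otimes e_l\otimes D_{lm}u_{im}$, and the same relation gives
\begin{align*}
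\rho\big(\sigma(e_i^*\otimes e_j\otimes 1)\big)
&=\sum_{l,m,p,q,r,s}f_q\otimes e_r\otimes u_{ps}\otimes S(u_{ip})\,u_{qj}\,u_{rl}D_{lm}u_{sm}\\
&=\sum_{p,q,r,s}f_q\otimes e_r\otimes D_{rs}u_{ps}\otimes S(u_{ip})u_{qj}\\
&=\sum_{p,q}\sigma(e_p^*\otimes e_q\otimes 1)\otimes S(u_{ip})u_{qj}.
\end{align*}
The last expression is $(\sigma\otimes\id)\rho(e_i^*\otimes e_j\otimes 1)$.
\end{proof}

\begin{lemma}\label{right}
We have $\Ker(\varepsilon)=\im(\phi_3)$ and $\Ker(\phi_3)=\im(\phi_2)$.
\end{lemma}

\begin{proof}
The entries of $u-I_n$ generate $A$ and are killed by $\varepsilon$, which gives the first equality. Take them as the free generators in the presentation of $A$. By \eqref{id1}, the relations \eqref{relbis} with $z=1$ are, in the free algebra, the elements
$$\langle u-I_n,C+\sigma C\rangle,\qquad \langle u-I_n,C+\tau C\rangle,\qquad C\in M_n(k).$$
Thus $\Ker(\phi_3)$ contains $\im(\id+\sigma)+\im(\id+\tau)$, and is equal to this sum by Lemma \ref{fox}. On $M_n(A)$ we have $\id+\tau=(\id+\sigma)\tau$, so the sum is $\im(\phi_2)$.
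\end{proof}

\begin{lemma}\label{left}
The map $\phi_1$ is injective and $\Ker(\phi_2)=\im(\phi_1)$.
\end{lemma}

\begin{proof}
We identify $F_d/F_{d-1}$ with $R_d$ by Proposition \ref{pbw}. If $a\in F_d$ has a non-zero class $\bar a\in R_d$, then $\phi_1(a)$ has class $-Q\bar a$ in $M_n(R_{d+1})$, which is non-zero by Proposition \ref{kernels}. So $\phi_1$ is injective. Moreover $\sigma P=Q$ and $\sigma Q=\sigma\tau P=P$, so $\phi_2\phi_1=0$.

Let $X\in M_n(F_d)$ satisfy $\phi_2(X)=0$. Then $\sigma X=-X$, and hence also $\tau X=-X$. Both $\sigma X$ and $\tau X$ thus have their entries in $F_d$, so the class $\bar X\in M_n(R_d)$ is killed by $\sigma$ and by $\tau$. Proposition \ref{kernels} gives $a\in F_{d-1}$ such that $X-Qa\in M_n(F_{d-1})$. Then $X+\phi_1(a)$ lies in $M_n(F_{d-1})$ and in $\Ker(\phi_2)$. Since $F_{-1}=0$, induction on $d$ shows that $X\in\im(\phi_1)$.
\end{proof}

The counit is onto, so Lemmas \ref{colinear}, \ref{right} and \ref{left} together prove Theorem \ref{main}. \qed

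\section{Conclusion}

The exactness of $(\star)$ comes down to Lemma \ref{plane}, applied once to the row indices of $u$ and once to its column indices. No normal form for $E$ is chosen, and the value of $\tr(E^{-1}E^t)$ never enters, so the cases where $\B(E)$ is not cosemisimple need no extra care. The applications in \cite[Section 6]{bi}, among them smoothness and Poincar\'e duality, use the transport theorem only through Theorem \ref{main}, and can now be based on the proof above.

Our argument does use the particular relations of $\B(E)$. It does not reprove the transport theorem, which concerns arbitrary Hopf algebras with tensor equivalent categories of comodules.

\end{document}
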